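# Penumbral Moonshine at $D_0=-3$ from Its First Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Harvey and Rayhaun established the modules of penumbral moonshine at $D_0=-3$ and $D_0=-4$ by verifying lists of congruences on a computer. For $D_0=-3$, at all eight lambencies, we give a proof that needs no such lists and can be followed by hand from tables already in print. It uses the coefficients with $D\le 48$, where the earlier bound is $1920$. We do not obtain a simpler proof for $D_0=-4$.

## 1 Introduction

We recall the module problem in §1.1 and the existing solutions in §1.2. In §1.3 we describe our method and say where it stops.

### 1.1 Penumbral Moonshine

Harvey and Rayhaun [HR] noticed that the coefficients of the weight $\frac12$ form
$$2q^{-3}+248+2\cdot27000\,q^4-2\cdot 85995\,q^5+\cdots$$
are, up to sign, dimensions of representations of the Thompson group $Th$. Griffin and Mertens [GM] proved that a corresponding graded module exists.

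Duncan, Harvey and Rayhaun [DHR1] placed this example in a family indexed by pairs $\lambda=(D_0,\ell)$, where $\ell$ is called a lambency. Each $\lambda$ comes with a finite group $G^{(\lambda)}$ and with vector-valued modular forms $F^{(\lambda)}_g$ for $g\in G^{(\lambda)}$. Their main results say that these forms are the graded traces on a virtual module. This is Theorem 4.1 of [DHR1] for $D_0=-3$, and Theorem 4.2 for $D_0=-4$.

### 1.2 Earlier Proofs

The proofs we know, in [GM] and [DHR1], follow the plan of Thompson, Atkin, Fong and Smith [Sm], which Gannon [Ga] also used for $M_{24}$. One extracts a complete list of congruences from the character table. One then multiplies by a cusp form to clear the poles, and checks every congruence by machine up to Sturm's bound [St]. For the four non-trivial groups at $D_0=-3$, the bounds in [DHR1] are $1920$, $384$, $192$ and $336$.

### 1.3 Method and Scope

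We make three changes.

1. We work with generating functions of multiplicities. Their first coefficients are integral because the first graded pieces have known decompositions, so no list of congruences is needed.
2. We use a bound that counts only the poles that actually occur. It needs no cusp form, and it can often ignore multipliers of $p$-power order.
3. A series $F_g$ matters only modulo the order of the centralizer of $g$. The few series of high level can therefore be exchanged for forms of low level.

This settles $Th$. The other groups then follow by restriction, together with a few short checks.

We do not use the existence theorems of [GM] or [DHR1]. We use the description of the series in [DHR1], the ATLAS [At], and the printed decompositions of the 26 graded pieces for $Th$ with $D\le48$. These inputs are stated in §§4.1–4.2, and we have not recomputed the printed tables.

**Our result covers only one of the two main theorems of [DHR1].** We prove their Theorem 4.1 at every lambency. We do not reprove their Theorem 4.2.

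Notation is collected in §2, and general lemmas in §3. The theorem is proved in §4, and §5 says what remains.

## 2 Notation

| Symbol | Meaning |
|---|---|
| $\mathrm e(x),\ q,\ t$ | $e^{2\pi ix}$, $\ \mathrm e(\tau)$ and $q^{1/4}$ |
| $\theta,\ \vartheta$ | $\sum_{s\in\mathbb Z}t^{s^2}$ and $\sum_{s\in\mathbb Z}(-1)^st^{3s^2}$ |
| $f_k$ | $f(k\tau)$, when $f$ is one of $\eta,\theta,\vartheta,E,X$ (see §3.3 for $E$ and $X$) |
| $F_{\rm ev},\ F_{\rm odd}$ | the even and odd parts of a series $F$ in $t$ |
| $\psi(N)$ | the index of $\Gamma_0(N)$ in $SL_2(\mathbb Z)$ |
| $n\vert h_v$ | the character $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\mathrm e(-vcd/nh)$ of $\Gamma_0(n)$ |
| $o(g),\ z(g),\ z_p(g)$ | the order of $g$, the order of its centralizer, and the $p$-part of the latter |

Conjugacy classes carry their ATLAS names.

## 3 Preliminaries

We treat characters in §3.1, prove our bound in §3.2, and prepare some congruences for eta quotients in §3.3.

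### 3.1 Characters

Let $G$ be a finite group and $p$ a prime. The *section* of a $p$-regular element $x$ is the set $S$ of elements whose $p$-regular part generates a conjugate of $\langle x\rangle$.

Let $\alpha:G\to\mathbb Z$ be a function such that $\alpha(g)$ depends only on the conjugacy class of $\langle g\rangle$. Call $\alpha$ *good on $S$* if the rational number
$$m_{S,\chi}(\alpha):=\sum_{[g]\subset S}\frac{\overline{\chi(g)}\,\alpha(g)}{z(g)}\tag{3.1}$$
is $p$-integral for every irreducible character $\chi$. The following is a form of the Brauer–Thompson criterion [Sm].

**Lemma 3.1.**

(a) If $\alpha$ is good on every section, for every prime, then $\alpha$ is a virtual character.

(b) Let $\beta$ be a combination of characters with $p$-integral algebraic coefficients. If $\alpha(g)\equiv\beta(g)\bmod z_p(g)$ for all $g\in S$, then $\alpha$ is good on $S$.

*Proof.* For (a), sum (3.1) over the sections for one prime $p$. This shows that $\langle\alpha,\chi\rangle$ is rational and $p$-integral, and $p$ is arbitrary.

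For (b), each term of $m_{S,\chi}(\alpha-\beta)$ is $p$-integral, and $m_{S,\chi}(\beta)=\langle 1_S\beta,\chi\rangle$. So it suffices to show that $1_S$ is a $p$-integral combination of characters. By Brauer's theorem [Is, Theorem 8.4] this may be tested on elementary subgroups. Such a subgroup is the direct product of a $p$-group and a group $H$ of order prime to $p$. There $1_S$ is inflated from $H$, so its multiplicities are algebraic integers divided by $|H|$. ∎

In particular, $\alpha$ is good on any section consisting of $p$-regular elements, since it is constant there. We also use the standard fact that, if $x$ is the $p$-regular part of $g$, then
$$\chi(g)\equiv\chi(x)\quad\text{modulo every prime above }p.\tag{3.2}$$

### 3.2 Modular Forms

Identify a series $F=\sum C(D)t^D$, supported on $D\equiv0,1\bmod4$, with the vector $(F_{\rm ev},F_{\rm odd})$. For $\gamma\in SL_2(\mathbb Z)$ define a constant matrix $\varrho(\gamma)$ by $\theta(\gamma\tau)=\sqrt{c\tau+d}\,\varrho(\gamma)\theta(\tau)$, and set
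$$F|\gamma:=(c\tau+d)^{-1/2}\varrho(\gamma)^{-1}F(\gamma\tau).$$
For the usual generators $\mathsf T$ and $\mathsf S$ we have
$$\varrho(\mathsf T)=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad \varrho(\mathsf S)=\frac{\mathrm e(-1/8)}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$

A *form of level $N$* with *multiplier* $\rho$ is a weakly holomorphic $F$ with $\rho(\gamma)F|\gamma=F$ for $\gamma\in\Gamma_0(N)$. Here $\rho$ is a character that is trivial on some $\Gamma_0(M)$. For example, $\theta_{k^2}$ has level $k^2$ and $\theta_{\rm odd}$ has level $4$, with trivial multipliers and no poles.

We measure the order of a pole at a cusp in the local parameter, so it is the width times the order in $q$. Given finitely many forms of level $N$, take the largest of their pole orders at each cusp other than $\infty$, and let $P$ be the sum of these. Put
$$B:=\tfrac16\psi(N)+4P.$$
Suppose, for some $n\mid N$, that each $F|\gamma$ is $O(q^{-3/4})$ for $\gamma\in\Gamma_0(n)$ and is bounded for all other $\gamma$. Then
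$$B\le\tfrac16\psi(N)+3\left(\frac{\psi(N)}{\psi(n)}-1\right).\tag{3.3}$$

**Lemma 3.2.** Let $\phi=\sum a_iF_i$, where $a_i\in\mathbb Q$ and the $F_i$ are forms of level $N$ with integer coefficients. Suppose there is a $\rho$ such that each $i$ satisfies one of the following.

(i) $F_i$ has multiplier $\rho$.

(ii) The multiplier of $F_i$ is $\rho$ times a character of $p$-power order, and $pa_iF_i$ is $p$-integral.

If the coefficients of $\phi$ with $D\le B$ are $p$-integral, then all its coefficients are.

The proof applies Sturm's norm argument [St] after substituting $\phi$ into the weight enumerator of the Hamming code (cf. [BE]).

*Proof.* Fix a valuation $v$ of $\overline{\mathbb Q}$ with $v(p)=1$. For a non-zero $q$-series $f$ over a number field, with bounded denominators, let $\operatorname{ord}_vf$ be the least exponent at which the valuation of a coefficient is minimal. This is additive on products, and it is at least the usual order of $f$.

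Suppose $\phi$ is not $p$-integral. Then the minimal valuation of its coefficients is at most $-1$, and it is first attained at some $D>B$. For $\gamma\in\Gamma_0(N)$ we have
$$\rho(\gamma)\phi|\gamma-\phi=\sum(\zeta_i-1)a_iF_i,$$
where the sum is over the $i$ of type (ii) and the $\zeta_i$ are $p$-power roots of unity. Every coefficient on the right has valuation greater than $-1$. So $\phi|\gamma$ also first attains its minimal valuation at $D$.

The polynomial $\Omega(x,y)=x^8+14x^4y^4+y^8$ is invariant under $\varrho(\mathsf S)$ and $\varrho(\mathsf T)$. Hence $\Omega(\phi|\gamma)=\Omega(\phi)|_4\gamma$. Also, $\Omega$ is a product of eight factors $x-\xi y$ with $\xi$ an algebraic unit. For $\gamma\in\Gamma_0(N)$ the two components of $\phi|\gamma$ have no exponent in common, so each factor has $\operatorname{ord}_v=D/4$. Thus $\operatorname{ord}_v\Omega(\phi|\gamma)=2D$.

Choose a multiple $M$ of $N$ such that all the multipliers are trivial on $\Gamma_0(M)$, and put $k=\psi(M)/\psi(N)$. The form $\Omega(\phi)$ has rational coefficients, so its expansions at all cusps have cyclotomic coefficients with bounded denominators [Sh, §§3.5, 6.2]. The product
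$$\Pi=\prod_{\gamma\in\Gamma_0(M)\backslash SL_2(\mathbb Z)}\Omega(\phi|\gamma)$$
is non-zero, of level one and weight $4\psi(M)$. Separating the $k$ cosets in $\Gamma_0(N)$ from the rest gives $\operatorname{ord}_v\Pi\ge 2kD-8kP$.

On the other hand, $\Pi^3/\Delta^{\psi(M)}$ is a polynomial in $j$, so it has $\operatorname{ord}_v\le0$. Therefore $2D-8P\le\psi(N)/3$. This says $D\le B$, a contradiction. ∎

If all the multipliers agree, we may apply the lemma to every $p^{-k}\phi$. So in that case $\phi=0$ as soon as its coefficients vanish for $D\le B$.

Finally, suppose $9\mid N$. The translation $\tau\mapsto\tau+\frac43$ normalizes $\Gamma_0(N)$ and preserves each character $N|3_v$. It also preserves $\varrho$ on $\Gamma_0(N)$, because $\theta(\tau+\frac43)$ is a combination of $\theta$ and $\theta_9$. So if $F$ has level $N$ and multiplier $N|3_v$, possibly trivial, then so does
$$F^\flat:=\sum_{3\mid D}C(D)t^D=\frac13\sum_{k=0}^2F\left(\tau+\tfrac{4k}3\right).\tag{3.4}$$
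The translation fixes $\infty$ and permutes the other cusps, preserving orders of poles.

### 3.3 Eta Quotients

Levels and cusp orders of eta quotients are read off from [On, Theorems 1.64 and 1.65]. The functions
$$u=\frac{\eta_1^4\eta_4^2}{\eta_2^2\eta_8^4},\qquad w=\frac{\eta_1^3}{\eta_9^3}$$
are principal moduli for $\Gamma_0(8)$ and $\Gamma_0(9)$, each with its pole at $\infty$ and its zero at $0$. Put $Y=u+4$, $X=w+3$ and $E=\eta_3/\eta_9$. Comparing polar parts and constant terms gives the classical identities
$$(\eta_2/\eta_8)^8=Y^2-16,\qquad(\eta_4/\eta_8)^{24}=Y^2(Y^2-16),\qquad E^{12}=X^3-27.\tag{3.5}$$
Define
$$K:=X\theta-(X+6)\theta_9,\qquad R:=2E_3\vartheta_9.$$
Then $K$ is a form of level $9$ whose only pole is $2t^{-3}$ at $\infty$. The next lemma uses expansion in a principal modulus, a device that goes back at least to Lehner [Le].

**Lemma 3.3.** The series $R$ is a form of level $81$ with trivial multiplier, and
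$$\begin{aligned}
(\eta_2/\eta_8)^4&\equiv Y-8u^{-1}+32u^{-2}+32u^{-3}&&\bmod 64,\\
(\eta_4/\eta_8)^6&\equiv Y-4u^{-1}+8u^{-3}&&\bmod16,\\
E^4&\equiv X-9w^{-2}+54w^{-3}&&\bmod81,\\
R&\equiv(1+6w^{-3})K+(4+3w^{-3})\theta_9&&\bmod9,\\
\theta_{81}&\equiv\theta_9-w^{-3}(K+\theta_9)&&\bmod3.
\end{aligned}$$

*Proof.* By (3.5) and the binomial theorem, the first three left-hand sides are congruent to
$$Y-8Y^{-1}-32Y^{-3},\qquad Y-4Y^{-1}-24Y^{-3},\qquad X-9X^{-2}.$$
Indeed, the $k$-th binomial terms have valuation greater than $2k$, $k$ and $3k/2$ respectively. Now substitute $Y=u+4$ and $X=w+3$.

For the rest we use the identity
$$X\theta-(X+6)\theta_9=2E^3\vartheta.\tag{3.6}$$
To prove it, multiply by $\eta_9^3/\eta_3$ and replace $\tau$ by $4\tau$. Both sides become holomorphic scalar forms of weight $\frac32$ on $\Gamma_0(36)$ with the same multiplier. Both are $2q-4q^4+O(q^{10})$, and the valence bound is $9$.

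The substitution $t\mapsto-t^3$ turns (3.6) into $X_3\vartheta-(X_3+6)\vartheta_9=-2E_3^3\theta_9$. Since $E_3/E^3=E_3^4/(X_3-3)$, we obtain
$$R=\frac{E_3^4}{X_3+6}\left(\frac{X_3}{X_3-3}K+4\theta_9\right).$$
This gives the transformation law of $R$. It also gives the fourth congruence, because $E_3^4\equiv X_3\bmod9$ and $X_3\equiv w^3\bmod3$.

Lastly, evaluate (3.6) at $9\tau$ and reduce modulo $3$. There $E_9^3\equiv E_3^9$ and $X_9\equiv E_3^{12}$, so $\theta_9-\theta_{81}\equiv RE_3^{-4}\equiv(K+\theta_9)w^{-3}$. ∎

## 4 Moonshine

We record the groups in §4.1 and the forms in §4.2. The theorem and its proof are in §4.3.

### 4.1 Groups

Each of the eight lambencies at $D_0=-3$ is determined by its level $m$. For $m=1,3,7,13$ the groups are $Th$, $3.G_2(3)$, $L_2(7)$ and $\mathbb Z_3$. For $m=19,21,31,39$ they are trivial.

All group-theoretic facts below are from [At]. In $Th$, elements of the classes 3A and 7A have centralizers $\mathbb Z_3\times G_2(3)$ and $\mathbb Z_7\times L_2(7)$. Also
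$$z_2(8A)=128,\qquad z_2(8B)=32,\qquad z_3(9C)=81,\qquad z_3(18B)=9,$$
and $z(g)=o(g)$ when $o(g)$ is $24$ or $27$.

To each class $h$ of $G_2(3)$ we attach a label $h^*$, as follows. Every label except $9'$ names one class of $Th$, or an algebraically conjugate pair.

| $h$ | 1A | 2A | 4AB | 7A | 8AB | 13AB |
|---|---|---|---|---|---|---|
| $z(h)$ | $2^6\cdot3^6\cdot91$ | 576 | 96 | 7 | 8 | 13 |
| $h^*$ | 3A | 6B | 12AB | 21A | 24AB | 39AB |

| $h$ | 3AB | 3C | 3D | 3E | 6AB | 6C | 6D | 9A | 9BC | 12AB |
|---|---|---|---|---|---|---|---|---|---|---|
| $z(h)$ | 5832 | 729 | 162 | 162 | 72 | 18 | 18 | 27 | 27 | 12 |
| $h^*$ | 9A | 9B | 9C | $9'$ | 18A | 18B | 18A | 27A | 27BC | 36BC |

In the first table, $h^*$ contains the product of $h$ with a 3A element that centralizes $G_2(3)$.

### 4.2 Forms

Write $F_g=\sum C_g(D)t^D$ for the series attached to $g\in Th$. Write $\Phi^{(m)}_h=(\Phi^{(m)}_{h,s})_{s\bmod 2m}$ for the series at the lambency of level $m>1$. Individual coefficients quoted below are those of [DHR1, Appendix B]. We take the following as given.

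**(F1) The series** [DHR1, §4.2 and Appendix B; see also GM, Propositions 3.1 and 3.2]. All the series are weakly holomorphic and have integer coefficients. Each depends only on the conjugacy class of the cyclic group generated by its element. The only pole of $\Phi^{(7)}_{7A}$ on $\Gamma_0(7)$ is at $\infty$.

The series $F_g$ is a form of level $o(g)$ whose only pole is $2t^{-3}$ at $\infty$. Its multiplier is trivial, except that it is $o(g)|h_v$ in the following cases.

| $h_v$ | classes |
|---|---|
| $2_1$ | 4B, 8A, 20A |
| $3_1$ | 3C, 6B, 18B, 30AB |
| $3_2$ | 3A, 6A, 9C, 12AB, 15AB, 21A, 27ABC, 39AB |
| $4_3$ | 8B |
| $6_5$ | 12D, 24AB |
| $12_{11}$ | 24CD |

By inspection, if $x$ is the $p$-regular part of $g$, then the prime-to-$p$ part of the multiplier of $F_g$ is the restriction of the multiplier of $F_x$.

**(F2) The other lambencies** [DHR1, the multiplicative relations of §4.2 and Appendix B]. For $m\in\{7,13,19,31\}$ put $\Phi^\uparrow(\tau):=\sum_s\Phi_s(m\tau)$. This is a form whose level is $m$ times that of $\Phi$. It has the same coefficients as $\Phi$ when $m\mid D$, and twice those coefficients otherwise. If $m\nmid o(h)$ and $o(g)=m\,o(h)$, then $(\Phi_h^{(m)})^\uparrow$ equals $2F_g$ for $m=7$, and equals $F_g$ for $m=13,19,31$.

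For $m=3$ put $F_{9'}:=F_{9B}+3\theta_9$. The coefficients attached to the three lifts of $h\in G_2(3)$ are
$$(2,2,2)\cdot C_{h^*}(D)\ \text{ if }3\mid D,\qquad(-2,1,1)\cdot C_{h^*}(D)\ \text{ if }D\equiv1\bmod 3.\tag{4.1}$$
When $h$ is $3$-regular, the first lift is the $3$-regular one.

The theta corrections printed in [DHR1] for $m=7$ have no entry for 4A. Both the coefficient table and the relation with 28A require the entry $2(4)$, and we follow them.

**(F3) The first graded pieces.** For $D\le48$ the function $g\mapsto C_g(D)$ is a virtual character of $Th$. The multiplicities are printed in the appendix of [DHR2], extending the tables of [HR]. They come from the coefficients by orthogonality, so they do not depend on an existence theorem.

We now draw three consequences from (F1) and (F2).

**Lemma 4.1.** With $\Theta:=3\theta_{81}-\theta_9$ we have
$$F_{8A}=\theta_{\rm odd}(\eta_2/\eta_8)^4,\qquad F_{8B}=\theta_{\rm odd}(\eta_4/\eta_8)^6,\qquad F_{9C}=(\theta-\theta_9)E^4,$$
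$$F_{27A}=R+\Theta,\qquad F_{27BC}=R-\tfrac12\Theta.$$
Moreover, $F':=F_{18B}X/E^4$ is congruent to $F_{18B}$ modulo $9$, and is a form of level $18$ with trivial multiplier. Away from $\infty$ it has poles only at $\pm\frac16,\frac12$, of order at most $\frac13$, and at $\pm\frac13,0$, of order at most $\frac23$.

*Proof.* In each identity both sides have trivial multiplier at level $N$, where $N=16,32,27,81,81$ respectively. Both satisfy the hypothesis of (3.3) with $n=o(g)$. So it suffices to compare coefficients for $D\le7,17,12,24,24$. In these ranges the first three right-hand sides are
$$2t^{-3}-6t^5,\qquad 2t^{-3}+2t^5-12t^{13},\qquad 2t^{-3}+2-8t^9-6t^{12},$$
while $R$ is $2t^{-3}-4t^{24}$ and $\Theta$ is $2-2t^9$. These agree with the left-hand sides.

The third identity shows that $E^4$ has multiplier $9|3_2$, which restricts to $18|3_1$. The claims about $F'$ now follow from $X/E^4=(1-27X^{-3})^{-1/3}$. ∎

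**Lemma 4.2.** Let $\epsilon_D$ be $1$ if $D$ is an even square, and $0$ otherwise.

(a) If $3\nmid D$ and $9\mid o(g)$, then $C_g(D)=\epsilon_DC_g(4)$. This is zero unless $o(g)=36$.

(b) If $3\nmid D$, then $27\mid C_{3A}(D)$.

(c) If $3\mid D$, then $C_{6B}(D)\equiv C_{18B}(D)\bmod9$.

*Proof.* For (a), the form $F_g-F_g^\flat$ has no poles, by (3.4). It is therefore determined by its coefficients with $D\le12$. We have $C_g(1)=C_g(5)=C_g(8)=0$, and $C_g(4)=0$ unless $o(g)=36$. Hence $F_g-F_g^\flat=\frac12C_g(4)(\theta_4-\theta_{36})$.

For (b), we have $F_{3A}-F_{9A}-9\theta_9=-54t^4+O(t^9)$. By (3.3) with $N=9$ and $n=3$ we have $B\le8$. So this form is divisible by $27$, and (b) follows from (a).

For (c), apply Lemma 3.2 to $\frac19(F_{6B}^\flat-F')$ at level $18$. Away from $\infty$, the form $F_{6B}^\flat$ has poles only at $\pm\frac16,\frac12$, of order at most $\frac34$. So $P\le\frac94+2$ and $B\le23$. At $D=-3,0,9,12,21$ the coefficients of $F_{6B}$ are $2,-2,0,16,-2$, and those of $F_{18B}$ are $2,-2,0,-2,-2$. ∎

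The next lemma uses the trace to level one, a standard source of congruences (cf. [Se]).

**Lemma 4.3.** If $g\in Th$ has order $p\in\{19,31\}$, then $F_g\equiv F_{1A}\bmod p$.

*Proof.* By (F2) we have $F_g=\Phi^\uparrow$, where
$$\Phi_s(-1/\tau)=\sqrt{\tau/2ip}\,\sum_{s'\bmod 2p}\mathrm e(-ss'/2p)\,\Phi_{s'}(\tau).$$
Summing over the $s$ of each parity gives $F_g|\mathsf S=(\Phi_0(\tau/p),\Phi_p(\tau/p))$. So the trace of $F_g$ to level one is
$$F_g+\sum_{k\bmod p}F_g|\mathsf{ST}^k=F_g+p\sum_DC_g(p^2D)t^D.$$
At level one $B=\frac16$, so we need only compare this with $F_{1A}$ for $D\le0$. The polar terms agree. The constant term $C_g(0)$ is $1$ for $p=19$ and $0$ for $p=31$, and in each case this is $248$ modulo $p$. ∎

### 4.3 Modules

We can now prove Theorem 4.1 of [DHR1].

**Theorem 4.4.** For each of the eight pairs $\lambda=(-3,\ell)$ there is a virtual graded $G^{(\lambda)}$-module whose McKay–Thompson series are the $F^{(\lambda)}_g$.

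We must show that every coefficient, as a function on the group, is a virtual character. By Lemma 3.1 it suffices to show that it is good on every section. For the trivial groups this is contained in (F1).

*Proof for $m=1$.* Fix a prime $p$, the section $S$ of an element $x$, and an irreducible character $\chi$. We may assume that $S$ contains $p$-singular elements. If $p$ is $19$ or $31$, apply Lemma 4.3 and Lemma 3.1(b) with $\beta$ constant.

Otherwise consider
$$\phi=\sum_{[g]\subset S}\frac{\overline{\chi(g)}}{z(g)}F_g=\sum a_gF_g.$$
In the second sum algebraically conjugate classes have been merged, so that $a_g\in z(g)^{-1}\mathbb Z$. By (F3) and Lemma 3.1(b), the coefficients of $\phi$ with $D\le48$ are $p$-integral. We must show that all of them are. Neither statement changes if we add a $p$-integral series to $\phi$.

We apply Lemma 3.2 at the level $N$ in the following table, taking $\rho$ to be the multiplier of $F_x$.

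| $p$ | $x$ | $N$ | $\lfloor B\rfloor\le$ | exceptional classes |
|---|---|---|---|---|
| 2 | 1A | 8 | 35 | 8A, 8B |
| 2 | 3A, 3C | 24 | 41 | 24AB, 24CD |
| 2 | 5A | 40 | 45 | |
| 2 | 3B, 7A, 9A | $4o(x)$ | 27 | |
| 2 | 9C, 15AB | $2o(x)$ | 18 | |
| 3 | 1A | 9 | 35 | 9C, 27ABC |
| 3 | 2A | 18 | 47 | 18B |
| 3 | 4A | 36 | 45 | |
| 3 | 4B, 5A, 7A, 8A, 8B, 10A, 13A | $3o(x)$ | 21 | those of order $3o(x)$ |
| 5 | 1A, 2A, 3C, 4B, 6A | $5o(x)$ | 27 | |
| 7 | 1A, 2A, 3A, 4A | $7o(x)$ | 29 | |
| 13 | 1A, 3A | $13o(x)$ | 48 | |

By (F1), every class not listed as exceptional satisfies condition (i) of Lemma 3.2. The bounds are (3.3) with $n=o(x)$, except for $47$, which is explained below. It remains to treat the exceptional classes.

*Classes that satisfy condition (ii).* If $p=3$ and $g$ is an exceptional class of order $3o(x)$, then $z_3(g)=3$, so (ii) holds.

If $p=2$ and $o(g)=24$, then $24a_g$ is a sum of two character values, and it is even by (3.2). Also $F_g$ is even: this holds for $D\le8$, and Lemma 3.2 applies to $\frac12F_g$ with $N=24$ and $P=0$. Hence $2a_gF_g$ is $2$-integral, and (ii) holds.

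*The classes 8A, 8B and 9C.* These series matter only modulo $128$, $32$ and $81$ respectively. Since $\theta_{\rm odd}$ is even, we may replace the eta quotients in Lemma 4.1 by the right-hand sides in Lemma 3.3.

*The classes 27ABC.* Put $a=a_{27A}$ and $b=a_{27BC}$. These classes contribute $(a+b)R+(a-\frac b2)\Theta$ to $\phi$. By (3.2) we have $27a\equiv\chi(1)$ and $27b\equiv2\chi(1)$ modulo $3$, so $9(a+b)$ and $9(a-\frac b2)$ are $3$-integral. Thus $R$ matters only modulo $9$, and $\theta_{81}$ only modulo $3$. We replace both using Lemma 3.3.

All the replacements so far have level $8$ or $9$ and trivial multiplier. Their only pole away from $\infty$ is at the cusp $0$, and it has order at most $3$. That cusp has width $8$ or $9$, so (3.3) still holds with $n=1$.

*The class 18B.* Replace $F_{18B}$ by $F'$. Its poles at $\pm\frac16,\frac12$ are already allowed for in (3.3). The other three add at most $2$ to $P$, so $B\le39+8=47$.

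In every case $\lfloor B\rfloor\le48$, so $\phi$ is $p$-integral. ∎

For the other lambencies we use the following consequence, obtained by splitting a module into eigenspaces of $y$.

> **(∗)** If $y\in Th$ centralizes a subgroup $H$, then $h\mapsto C_{yh}(D)$ is a combination of characters of $H$ with algebraic integer coefficients.

*Proof for $m=13$.* We need $\Phi^{(13)}_{1A}\equiv\Phi^{(13)}_{3A}\bmod3$. By (F2) this says $F_{13A}\equiv F_{39A}\bmod3$, which follows from the case $m=1$ and (3.2). ∎

*Proof for $m=7$.* Take $y\in7A$. Then (F2) and (∗) handle every section with no element of order $7$. It remains to show that $\Phi^{(7)}_{1A}\equiv\Phi^{(7)}_{7A}\bmod7$.

The form $(\Phi^{(7)}_{7A})^\uparrow$ has level $49$, and its only pole is at $\infty$. So (3.3) applies with $N=49$ and $n=7$, giving $B<28$. The coefficients in this range are congruent modulo $7$:

| $D$ | −3 | 0 | 1 | 4 | 8 | 9 | 16 | 21 | 25 |
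|---|---|---|---|---|---|---|---|---|---|
| 1A | 2 | 6 | 0 | 2 | 12 | 16 | −14 | −28 | 16 |
| 7A | 2 | −1 | 0 | 2 | −2 | 2 | 0 | 0 | 2 |

Lemma 3.2 finishes the proof. ∎

*Proof for $m=3$ and $3\mid D$.* By (4.1) we must show that $\alpha(h)=2C_{h^*}(D)$ is a virtual character of $G_2(3)$.

First let $p\ne3$. Sections of $3$-regular elements are handled by (∗) with $y\in3A$. The other sections contain $p$-singular elements only if $p=2$ and $x$ is 3A, 3B, 3D or 3E. On these we claim that $\alpha(h)\equiv\alpha(x)\bmod z_2(h)$, which suffices by Lemma 3.1(b).

The claim is trivial for 6C and 6D. For 12AB it says $C_{36B}\equiv C_{9A}\bmod2$, which is (3.2). For 6AB it says $C_{18A}\equiv C_{9A}\bmod4$. To see this, apply (∗) with $y\in9A$ and $H$ cyclic of order $4$: a faithful linear character has multiplicity $\frac14(C_{9A}-C_{18A})$.

Now let $p=3$. There are three cases.

- For $x=4A$ or $4B$ we have $z_3=3$ throughout the section, and $C_{12A}\equiv C_{36B}\bmod3$ by (3.2).
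- For $x=2A$ the section consists of 2A, 6A, 6B, 6C and 6D, all with $z_3=9$. The character $\chi_{14}$ of degree $14$ takes the values $-2,1,1,-2,1$ on them. Put $a=2C_{6B}(D)$ and $b=2C_{18A}(D)$, so that $a\equiv b\bmod 3$ by (3.2). By Lemma 4.2(c) we have $\alpha\equiv a+\frac{b-a}3(\chi_{14}+2)\bmod9$ on the section.
- For $x=1A$, Lemma 4.2(a) shows that the generating function of the numbers (3.1) is a combination of $F_{3A}^\flat$, $F_{9'}$ and the $F_g$ with $o(g)\in\{9,27\}$. We have $z_3(3D)=81$, and the three classes of order $9$ have $z=27$. So the replacements made above for 9C and 27ABC are valid here too. Then $P\le\frac34+\frac34+3$ at level $9$, so $B\le20$. Only $D=-3,0,9,12$ remain. There $\alpha$ agrees on the section with $4$, $\ 2\chi_{14}$, $\ -2(\chi_{64}+\overline\chi_{64})$ and $4\chi_{168}$, where subscripts denote degrees. ∎

*Proof for $m=3$ and $D\equiv1\bmod3$.* Let $\alpha_D$ be the function (4.1) on $3.G_2(3)$. By [At], $\alpha_4$ is the sum of the four irreducible characters of degree $27$. So it suffices to treat $\alpha=\alpha_D-\epsilon_D\alpha_4$. On the lifts of $h$ its values are $(-2,1,1)\cdot b(h)$, where
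$$b(h)=C_{h^*}(D)-\epsilon_DC_{h^*}(4).$$
By Lemma 4.2(a), $b(h)=0$ unless $h$ is $3$-regular.

Let $p\ne3$. On each section, either $\alpha$ vanishes, or the section lies over $3$-regular elements and $\alpha$ is a constant multiple of $b$. In the second case (∗) applies with $y\in3A$.

Let $p=3$, and consider the section over a $3$-regular element $x\in G_2(3)$. Lemma 4.2(b) gives $27\mid b(1A)$. By (3.2) for $Th$ we also have
$$b(2A)\equiv b(6A)=0,\qquad b(4AB)\equiv b(12AB)=0\pmod3.$$

For $x=1A$ or $2A$, both $\alpha$ and $\alpha_4$ vanish on the section except at lifts of conjugates of $x$. Since $C_{3A}(4)=-54$ and $C_{6B}(4)=-6$, the function $\alpha$ is a $3$-integral multiple of $\alpha_4$ there.

For every other $x$ we have $z_3(x)\mid b(x)$. Let $\tilde x$ be the $3$-regular lift of $x$, and let $\zeta$ be the scalar by which a central generator acts in the representation with character $\chi$. The three lifts of $x$ contribute
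$$\frac{\zeta+\bar\zeta-2}{3}\cdot\frac{b(x)}{z(x)}\cdot\overline{\chi(\tilde x)}$$
to (3.1). The first factor is $0$ or $-1$, so this is $3$-integral. ∎

## 5 Summary and Outlook

At $D_0=-3$, the existence of the penumbral modules follows from one valence inequality, a few eta quotient identities, and the graded pieces of Thompson moonshine with $D\le48$. The other three non-trivial groups need no coefficient beyond $D=25$.

For $D_0=-4$, the computer verification in [DHR1] remains the only proof we know. Lemmas 3.1 and 3.2 do apply to $\lambda=(-4,1)$, since Lemma 3.2 permits arbitrary poles. To use them as we have here, one would need counterparts of (F3) and Lemma 4.1 for $2.F_4(2).2$. We have not established these, nor treated the other lambencies at $D_0=-4$.
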